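\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Rq}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{On the gaps in the cohomology of a space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang asked whether the mod $2$ cohomology of a space can have arbitrarily long gaps, and ruled this out under hypotheses on the nilpotent filtration. We settle the general case: there are simply connected complexes of finite type whose cohomology has arbitrarily long gaps and is not locally finite over the Steenrod algebra. We also determine where such gaps can lie. A set of integers contains centres of arbitrarily long vanishing ranges for such a space if and only if the binary digit sum is unbounded on each of its translates. The gaps near degree $n$ always have length $o(n)$, and every rate $o(\log n)$ is reached infinitely often. The construction rests on a compression theorem for maps from triple suspensions to finite Postnikov systems, and it works at every prime.
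\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a space is an unstable module over the Steenrod algebra, and one would like to know which unstable modules arise in this way. Many of the known restrictions, beginning with Adams' theorem on the Hopf invariant \cite{Ad}, say that Steenrod operations cannot cross certain long ranges of degrees in which the cohomology vanishes. This article is about the limits of that principle. Until the last section the prime is $2$, $H^*$ denotes cohomology with coefficients in $\F_2$, and $\A$ is the Steenrod algebra.

\begin{Def}
A \emph{gap} of length $\ell$ in a graded module $M$ is an interval of integers $(a,a+\ell]$ on which $M$ vanishes, with $M^a\neq0$ and $M^{a+\ell+1}\neq0$. An $\A$-module is \emph{locally finite} if each of its elements generates a finite submodule.
\end{Def}

Jiang \cite{Ji} asked whether the cohomology of a space can have gaps of unbounded length. Among locally finite modules, a wedge of spheres is a trivial example. The real question concerns spaces with a class that generates an infinite module, so that nonzero operations cross all the high gaps. Jiang obtained the following answer, in which $\Sigma^sR_s$ denotes the $s$-th layer of the nilpotent filtration.

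\begin{Thm}[Jiang \cite{Ji}]\label{jiang}
Let $M$ be a connected unstable module with finite nilpotent filtration, whose nonzero layers are $\Sigma^{m_i}R_{m_i}$. Suppose that each $R_{m_i}$ embeds in a finite sum of copies of some $H^*B(\Z/2)^r$, and that no difference $m_j-m_i$ equals $1$, $2$, $4$ or $8$. If $M$ is the reduced cohomology of a space or a spectrum, its gaps have bounded length.
\end{Thm}

We show that in general the answer is the opposite one.

\begin{Def}
The \emph{digit sum} $\alpha(n)$ of an integer $n\geq0$ is the number of ones in its binary expansion.
\end{Def}

A CW complex is \emph{of finite type} if it has finitely many cells in each dimension. Our main result is the following.

\begin{Thm}\label{main}
Let $Z$ be a connected CW complex of finite type whose reduced integral homology groups are finite $2$-groups, and let $d\geq0$. Let $(b_i,\ell_i)_{i\geq1}$ be pairs of positive integers with $\alpha(b_i)/\ell_i\to\infty$. There are a simply connected CW complex $X$ of finite type and a map $f\colon\Sigma^3Z\to X$ such that:
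\begin{enumerate}
\item $f^*$ is an isomorphism in degrees $\leq d$;
\item for infinitely many $i$, $X$ has no cell with dimension in $(b_i-\ell_i,b_i]$.
\end{enumerate}
If $Z=\mathbb RP^\infty$ and $d\geq4$, then $H^*X$ is not locally finite.
\end{Thm}

Taking $b_k=2^k-1$, for which $\alpha(b_k)=k$, gives:

\begin{Cor}\label{long}
Let $\ell_k$ be positive integers with $\ell_k=o(k)$. There is a simply connected complex of finite type whose cohomology is not locally finite and vanishes in the degrees $2^k-\ell_k\leq n<2^k$ for infinitely many $k$. In particular, its gaps can be arbitrarily long. \qed
\end{Cor}

The digit sum decides exactly where long gaps can occur.

\begin{Thm}\label{crit}
For a set $S$ of nonnegative integers, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a space $X$, with $H^*X$ not locally finite, such that for every $\ell$ the module $H^*X$ vanishes on $[n-\ell,n+\ell]$ for some $n\in S$.
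\item[(b)] For every integer $c\geq0$, the function $\alpha$ is unbounded on $S+c$.
\end{enumerate}
When these hold, $X$ can be taken simply connected and of finite type.
\end{Thm}

For example, the sets $\{2^k-k\}$ and $\{(4^k-1)/3\}$ satisfy these conditions, while $\{2^k-1\}$ and $\{2^j+2^k\}$ do not. The proof of (a)$\Rightarrow$(b) also bounds the gaps of an arbitrary space.

\begin{Cor}\label{ratio}
Let $X$ be a space with $H^*X$ not locally finite, and let $n_1<n_2<\cdots$ be the degrees in which $H^*X$ is nonzero. Then $n_{j+1}/n_j\to1$.
\end{Cor}

Thus the gaps near degree $n$ have length $o(n)$, and any prescribed rate $o(\log n)$ is reached infinitely often. We do not determine the optimal rate between these two.

Theorem \ref{main} is deduced from a statement about Postnikov systems. We write $Y^{(n)}$ for the $n$-skeleton of a CW complex $Y$.

\begin{Def}
A CW complex is \emph{$2$-finite} if it is simply connected and its homotopy groups are finite $2$-groups, almost all of them zero.
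\end{Def}

\begin{Thm}\label{comp}
For every $2$-finite complex $T$ there is a constant $C$ with the following property. Let $Z$ be a connected CW complex, let $f\colon\Sigma^3Z\to T$ be a map, and let $b,\ell$ be positive integers with $\alpha(b)>C\ell$. Then the restriction of $f$ to $(\Sigma^3Z)^{(b)}$ is homotopic to a map into $T^{(b-\ell)}$.
\end{Thm}

Besides \cite{Ji}, the closest earlier work concerns Kuhn's realization conjectures \cite{Ku1}. Schwartz \cite{Sc2} and Kuhn \cite{Ku2} excluded certain finite modules with large gaps. The strong realization conjecture, recalled below as Theorem \ref{strong}, was proved by Schwartz \cite{Sc3}, Dehon and Gaudens \cite{DG}, and Gaudens and Schwartz \cite{GS}, and refined in \cite{NGPS}. These are all non-realization results. The implication (a)$\Rightarrow$(b) and Corollary \ref{ratio} follow from Theorem \ref{strong} by a calculation with the weight of Franjou and Schwartz \cite{FS}. The new point is the converse: there is no further restriction on the position of long gaps.

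For the construction we use a finiteness theorem of Castellana, Crespo and Scherer \cite{CCS}, and the filtration of a classifying space by its projective spaces. That filtration was used in \cite{GS}, for $K(\Z/p,2)$, to prove non-realizability. Here it serves to factor a map through a long chain of maps that vanish in homology in all degrees of large digit sum. We then lower the dimension one step at a time, as in the ghost lemma (see \cite{Ch}).

Section \ref{s2} contains the algebra of digit sums, and Section \ref{s3} the proof of Theorem \ref{comp}. Theorems \ref{main} and \ref{crit} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} extends the construction to odd primes. Two standard lemmas are proved in an appendix. Throughout, complexes are pointed at a vertex and suspensions are reduced.

\section{The digit sum}\label{s2}

The integer $\alpha(n)$ is the least number of powers of $2$ with sum $n$. Hence
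\begin{equation}\label{alpha}
\alpha(m+n)\leq\alpha(m)+\alpha(n),\qquad \alpha(n)\leq n,\qquad \alpha(n-j)\geq\alpha(n)-j
\end{equation}
for $0\leq j\leq n$, and $\alpha(2n)=\alpha(n)$. The first lemma is well known (see \cite{Sc1}).

\begin{Lem}\label{free}
An unstable module generated in degrees $\leq w$ vanishes in every degree $n$ with $\alpha(n)>w$.
\end{Lem}

\begin{proof}
The module is spanned by elements $Sq^Ix$, where $|x|\leq w$ and $I=(i_1,i_2,\dots)$ is admissible of excess $e\leq|x|$. Put $r_j=i_j-2i_{j+1}\geq0$, so that $e=\sum r_j$. Then
$$|Sq^Ix|=(|x|-e)+\sum_j r_j2^j,$$
which is a sum of $|x|$ powers of $2$.
\end{proof}

In $\Tor_{i,j}$ the index $i$ is the homological degree and $j$ is the internal degree.

\begin{Lem}\label{hopf}
Let $H$ be a connected commutative Hopf algebra of finite type over $\F_2$, with dual $H^\vee$. Suppose that $H$ is generated as an algebra by elements whose degrees have digit sum $\leq w$. If $\Tor^{H^\vee}_{i,j}(\F_2,\F_2)\neq0$, then $\alpha(j)\leq wi$.
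\end{Lem}

\begin{proof}
By Borel's theorem \cite[Theorem 7.11]{MM} there is an isomorphism of algebras
$$H\cong\bigotimes_\lambda\F_2[x_\lambda]/(x_\lambda^{2^{h_\lambda}}),\qquad 1\leq h_\lambda\leq\infty,$$
where $h_\lambda=\infty$ stands for a polynomial factor. The $x_\lambda$ form a basis of the indecomposables, so $\alpha(|x_\lambda|)\leq w$.

Following May \cite{Ma}, filter $H$ by the powers of its augmentation ideal $I$. The associated graded $\gr H$ is a Hopf algebra with the same algebra structure as $H$. The reduced coproduct of $x_\lambda$ lies in $I\otimes I$, so $x_\lambda$ is primitive in $\gr H$. The dual of $\gr H$ is therefore a tensor product of divided power algebras, possibly truncated. In other words, it is an exterior algebra on classes of degrees $2^e|x_\lambda|$, $0\leq e<h_\lambda$.

Consequently the cohomology of the cobar complex of $\gr H$ is polynomial on classes of bidegrees $(1,2^e|x_\lambda|)$. It vanishes in bidegree $(i,j)$ unless $j$ is a sum of $i$ numbers $2^e|x_\lambda|$, and in that case $\alpha(j)\leq wi$.

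The cobar complex of $H$ has a filtration, finite in each internal degree, whose associated graded is the cobar complex of $\gr H$. So the same vanishing holds for its cohomology, which is dual to $\Tor^{H^\vee}(\F_2,\F_2)$.
\end{proof}

We apply this lemma to loop spaces by means of the following result.

\begin{Thm}[Castellana--Crespo--Scherer {\cite[Theorem 6.1]{CCS}}]\label{ccs}
Let $p$ be a prime, $\pi$ a finite abelian $p$-group and $n\geq2$. Let $F\to E\to K(\pi,n)$ be an $H$-fibration. If $H^*(F;\F_p)$ is finitely generated as an algebra over the Steenrod algebra, so is $H^*(E;\F_p)$.
\end{Thm}

\begin{Prop}\label{tor}
Let $P$ be a $2$-connected $2$-finite complex. There is an integer $q\geq1$ such that
$$\Tor^{H_*\Omega P}_{i,j}(\F_2,\F_2)\neq0\quad\Longrightarrow\quad\alpha(i+j)\leq qi.$$
\end{Prop}

\begin{proof}
Let $P\langle n\rangle$ be the $n$-connected cover of $P$. Looping the Whitehead tower gives $H$-fibrations
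$$\Omega(P\langle n+1\rangle)\longrightarrow\Omega(P\langle n\rangle)\longrightarrow K(\pi_{n+1}P,n),\qquad n\geq2.$$
We have $P\langle2\rangle=P$, and $P\langle n\rangle$ is contractible for large $n$. By Theorem \ref{ccs} and descending induction, $H^*\Omega P$ is generated as an algebra by a finitely generated unstable submodule. By Lemma \ref{free}, it satisfies the hypothesis of Lemma \ref{hopf} for some $w$. By \eqref{alpha} we may take $q=w+1$.
\end{proof}

\section{A compression theorem}\label{s3}

Let $P$ and $q$ be as in Proposition \ref{tor}. Write $P\simeq BG$, where $G\simeq\Omega P$ is the realization of a simplicial group. The bar construction is filtered by subcomplexes
$$*=B_0\subset B_1\subset B_2\subset\cdots\subset BG,\qquad B_m/B_{m-1}=\Sigma^mG^{\wedge m}.$$
The inclusion $B_1=\Sigma G\to BG$ corresponds to the evaluation $\Sigma\Omega P\to P$. The spectral sequence of this filtration \cite{RS} has
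$$E^1_{i,j}=H_{i+j}(B_i,B_{i-1}),\qquad E^2_{i,j}=\Tor^{H_*G}_{i,j}(\F_2,\F_2).$$

\begin{Lem}\label{ghost}
Let $m,c\geq1$. If $\alpha(n)>q(m+c)$, the inclusion $B_m\to B_{m+c}$ induces zero on $H_n(-;\Z/2^c)$.
\end{Lem}

\begin{proof}
First let $c=1$. By Proposition \ref{tor}, $E^2_{i,n-i}=0$ for $i\leq m$. We show by induction on $i\leq m$ that $H_nB_i\to H_nB_{m+1}$ is zero. This holds for $i=0$, since $n>0$.

Let $x\in H_nB_i$. Its image in $H_n(B_i,B_{i-1})$ is a $d^1$-cycle, and so equals $d^1y$ for some $y\in H_{n+1}(B_{i+1},B_i)$. Then $x-\partial y$ comes from $H_nB_{i-1}$, and it dies in $B_{m+1}$ by induction. The class $\partial y$ dies in $B_{i+1}\subset B_{m+1}$. Hence $x$ dies in $B_{m+1}$.

For $c>1$, use the natural exact sequence
$$H_n(-;\Z/2^{c-1})\longrightarrow H_n(-;\Z/2^c)\longrightarrow H_n(-;\Z/2).$$
By the first case, the image of $H_n(B_m;\Z/2^c)$ in $H_n(B_{m+1};\Z/2^c)$ comes from $H_n(B_{m+1};\Z/2^{c-1})$. By induction on $c$, that group maps to zero in $H_n(B_{m+c};\Z/2^{c-1})$.
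\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
We first make some choices that depend only on $T$. Choose $c\geq1$ so that $2^c$ is a multiple of $\prod_i|\pi_iT|$, and let $M=S^1\cup_{2^c}e^2$. The space $\operatorname{Map}_*(M,T)$ is the homotopy fibre of a self-map of $\Omega T$. So the $2$-connected cover of its base component has a CW model $P$ that is $2$-finite. Let $q$, $G$ and $B_m$ be associated with $P$ as above, and put
$$L_m=M\wedge B_m,\qquad C=q(2c+1)+2.$$
The complexes $L_m$ are simply connected. Evaluation gives a map $M\wedge BG\to T$, and hence compatible maps $L_m\to T$.

\smallskip
\emph{Step 1: the map $f$ factors through $L_1$ up to homotopy.}
Put $A=\Sigma^2Z$, so that the source of $f$ is $S^1\wedge A$. The Postnikov tower of $T$ gives a finite filtration of the abelian group $[S^1\wedge A,T]$ by subquotients of the groups $\widetilde H^i(S^1\wedge A;\pi_iT)$. Hence $2^cf=0$, and $f$ extends to $M\wedge A$.

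Since $A$ is $2$-connected, the adjoint $A\to\operatorname{Map}_*(M,T)$ of this extension lifts to $P\simeq BG$. Since $A$ is a suspension, the lift factors through $\Sigma G=B_1$. Thus $f$ is homotopic to a composite
$$\Sigma^3Z\longrightarrow L_1\longrightarrow L_2\longrightarrow\cdots\longrightarrow L_{1+2c\ell}\longrightarrow T.$$

\emph{Step 2: every $2c$ terms of this chain lower the dimension by one.}
Suppose that $\alpha(b)>C\ell$. By \eqref{alpha}, $b>5\ell$, and
\begin{equation}\label{window}
\alpha(n')\geq\alpha(b)-\ell-1>q(1+2c\ell)\qquad\text{for } b-\ell-1\leq n'\leq b.
\end{equation}
Let $0\leq r<\ell$, and put $n=b-r$ and $m=1+2cr$. Then $n\geq3$ and $m+2c\leq1+2c\ell$. There are natural isomorphisms
$$\widetilde H_j(L_m;\Z)\cong\widetilde H_{j-1}(B_m;\Z/2^c).$$
Apply \eqref{window} and Lemma \ref{ghost} in degrees $n-2$ and $n-1$. We find that $L_m\to L_{m+c}$ is zero on $H_{n-1}(-;\Z)$, and that $L_{m+c}\to L_{m+2c}$ is zero on $H_n(-;\Z)$.

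By Lemma \ref{uct} of the appendix, $L_m\to L_{m+2c}$ is zero on $H^n(-;\pi)$ for every abelian group $\pi$. By Lemma \ref{obs}, its restriction to $L_m^{(n)}$ is homotopic to a map into $L_{m+2c}^{(n-1)}$.

\smallskip
\emph{Step 3.}
By cellular approximation, we may suppose that $(\Sigma^3Z)^{(b)}$ maps into $L_1^{(b)}$. Applying Step 2 for $r=0,\dots,\ell-1$ deforms the map $(\Sigma^3Z)^{(b)}\to L_{1+2c\ell}$ into the $(b-\ell)$-skeleton. It remains to compose with a cellular approximation of $L_{1+2c\ell}\to T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

Let $Z$ and $(b_i,\ell_i)$ be as in the theorem, and put $W=\Sigma^3Z$. By Serre's theorem, the homotopy groups of $W$ are finite $2$-groups. Since $b_i\geq\alpha(b_i)$, we have $b_i/\ell_i\to\infty$, and so $b_i-\ell_i\to\infty$. The next lemma creates one gap without disturbing a given skeleton.

\begin{Lem}\label{step}
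Let $Y$ be a simply connected CW complex of finite type, $h\colon W\to Y$ a cellular map, and $e\geq2$. For every sufficiently large $i$ there are a simply connected CW complex $Y'$ of finite type and a cellular map $h'\colon W\to Y'$ such that:
\begin{enumerate}
\item $Y'^{(e)}=Y^{(e)}$, and $h'=h$ on $W^{(e)}$;
\item $Y'$ has no cell with dimension in $(b_i-\ell_i,b_i]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Form Postnikov sections $W\subset T$ and $Y\subset U$ by attaching cells of dimension $\geq e+2$ to kill the homotopy groups above degree $e$. The groups to be killed are finitely generated, so $U$ can be taken of finite type. The complex $T$ is $2$-finite, and $h$ extends to a cellular map $T\to U$.

Let $C$ be the constant of Theorem \ref{comp} for $T$. Take $i$ so large that $\alpha(b_i)>C\ell_i$ and $b_i-\ell_i>e$. Put $b=b_i$ and $a=b_i-\ell_i$. Apply Theorem \ref{comp} to the inclusion $W\to T$ and compose with $T\to U$. This gives a cellular map
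$$g\colon W^{(b)}\longrightarrow U^{(a)}$$
that is homotopic in $U$ to the restriction of $h$.

On $W^{(e)}$ the homotopy can be pushed into $U^{(e+1)}\subset U^{(a)}$. By homotopy extension and relative cellular approximation in $U^{(a)}$, we may therefore suppose that $g$ is cellular and equals $h$ on $W^{(e)}$.

Now let $Y'=U^{(a)}\cup_gW$ be the pushout along $W^{(b)}\subset W$, and let $h'\colon W\to Y'$ be the canonical map. The cells of $Y'$ are the cells of $U$ of dimension $\leq a$ and the cells of $W$ of dimension $>b$. This gives (1) and (2). The complex $Y'$ is simply connected because it has the same $2$-skeleton as $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with $Y_0=W$, $h_0=\mathrm{id}$ and $e_0=d+2$. Given $(Y_r,h_r,e_r)$, apply Lemma \ref{step} with an index $i=i_r$ so large that $b_{i_r}-\ell_{i_r}>e_r$. Call the result $(Y_{r+1},h_{r+1})$, and put $e_{r+1}=b_{i_r}$.

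The integers $e_r$ increase strictly. We have $Y_{r+1}^{(e_r)}=Y_r^{(e_r)}$, and $h_{r+1}=h_r$ on $W^{(e_r)}$. Hence
$$X=\bigcup_rY_r^{(e_r)}$$
is a simply connected CW complex of finite type with $X^{(e_r)}=Y_r^{(e_r)}$, and the $h_r$ assemble to a map $f\colon W\to X$. This map is the identity on $(d+2)$-skeleta, which proves (1). By construction, $X$ has no cell with dimension in any of the disjoint intervals $(b_{i_r}-\ell_{i_r},b_{i_r}]$, which proves (2).

Finally let $Z=\mathbb RP^\infty$, with $H^*Z=\F_2[x]$, and let $d\geq4$. There is a class $z\in H^4X$ with $f^*z=\sigma^3x$. For every $k\geq1$,
$$f^*(Sq^{2^{k-1}}\cdots Sq^2Sq^1z)=\sigma^3x^{2^k}\neq0.$$
So $\A z$ is infinite.
\end{proof}

\begin{Rq}
Take $Z=B(\Z/2)^r$, $d\geq4$ and $\ell_i\to\infty$. The image of $\widetilde H^*X$ under $f^*$ is then a nonzero submodule of $\Sigma^3\widetilde H^*B(\Z/2)^r$ with arbitrarily long gaps. By Theorem \ref{jiang} it is not realizable. It is nevertheless a quotient of a realizable module that vanishes on all the chosen intervals.
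\end{Rq}

\section{Proof of Theorem \ref{crit}}\label{s5}

Let $\overline H=\widetilde H^*\mathbb RP^\infty$. Let $\overline T$ be Lannes' reduced functor, the left adjoint of $\overline H\otimes-$ on unstable modules. We use the strong realization theorem in the following form, which needs no finiteness hypothesis.

\begin{Thm}[\cite{Sc3}, \cite{DG}, {\cite[Th\'eor\`emes 1.1 and 1.2]{GS}}]\label{strong}
Let $X$ be a space. If $\overline T^mH^*X=0$ for some $m\geq1$, then $H^*X$ is locally finite.
\end{Thm}

The next lemma translates this into a statement about degrees. It is a form of the relation between weight and digit sum in \cite{FS}.

\begin{Lem}\label{weight}
Let $N$ be an unstable module with $\overline T^mN\neq0$, where $m\geq1$. There are integers $t,k\geq0$ and $w\geq m$ such that $N^{t+n}\neq0$ for every multiple $n$ of $2^k$ with $\alpha(n)=w$.
\end{Lem}

\begin{proof}
Let $t$ be the lowest degree in which $\overline T^mN$ is nonzero. There is a nonzero map $\overline T^mN\to\Sigma^t\F_2$, and its adjoint is a nonzero map $N\to\Sigma^t\overline H^{\otimes m}$. Choose a nonzero homogeneous element $\sigma^t\varphi$ of its image, with
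$$\varphi\in\overline H^{\otimes m}=x_1\cdots x_m\,\F_2[x_1,\dots,x_m].$$
It suffices to show that $\A\varphi$ is nonzero in the stated degrees $n$.

Expanding its exponents in base $2$ writes each monomial uniquely as a product of distinct factors $x_i^{2^a}$. Call the number of factors its weight. Let $w\geq m$ be the largest weight of a monomial of $\varphi$, and fix a monomial of $\varphi$ of that weight,
$$\mu=\prod_{r=1}^wx_{i_r}^{2^{a_r}},\qquad a_1\geq\dots\geq a_w.$$
Put $k=a_1$. Let $n=2^{e_1}+\dots+2^{e_w}$ with $k\leq e_1<\dots<e_w$. The integers $j_r=e_r-a_r$ are nonnegative and distinct.

Substitute $\sum_{j\geq0}\xi_jx_i^{2^j}$ for each $x_i$ in $\varphi$, where the $\xi_j$ are indeterminates. For $\xi_0=1$ this is Milnor's coaction \cite{Mi}. By homogeneity, the exponent of $\xi_0$ in each term is determined by the exponents of the other $\xi_j$. So the coefficient of every monomial in the $\xi_j$ lies in $\A\varphi$. Let $\psi$ be the coefficient of $\prod_r\xi_{j_r}^{2^{a_r}}$.

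A factor $x_i^{2^a}$ becomes $\sum_j\xi_j^{2^a}x_i^{2^{a+j}}$, each term of which involves only one $\xi_j$. Hence only monomials $\nu$ of weight $w$ contribute to $\psi$. Such a monomial contributes the term $\prod_rx_{u_r}^{2^{e_r}}$ once for each ordering of its factors of the form $x_{u_1}^{2^{a_1}},\dots,x_{u_w}^{2^{a_w}}$.

Since the $e_r$ are distinct, this term determines the sequence $(u_r)$, and therefore both $\nu$ and the ordering. So no cancellation occurs. As $\mu$ contributes, $\psi$ is a nonzero element of degree $n$.
\end{proof}

\begin{Prop}\label{near}
Let $X$ be a space with $H^*X$ not locally finite. For every $m\geq1$ there is an integer $D_m$ such that, whenever $\alpha(n)\leq m$, the module $H^*X$ is nonzero in some degree of $[n,n+D_m]$.
\end{Prop}

\begin{proof}
By Theorem \ref{strong}, Lemma \ref{weight} applies to $H^*X$ and gives integers $t,k,w$. Let $\alpha(n)\leq m$, and let $n'$ be the least multiple of $2^k$ with $n'\geq n$. If $n'\neq n$, then $n'$ is obtained from $n$ by deleting at least one nonzero digit and adding $2^k$. In either case $\alpha(n')\leq\alpha(n)\leq w$.

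Among the digits of $n'$ in positions $k,\dots,k+w-1$, at least $w-\alpha(n')$ are zero. Change exactly that many of them to one. The result is a multiple $n''$ of $2^k$ with $\alpha(n'')=w$ and $n\leq n''<n+2^{k+w}$. Then $H^{t+n''}X\neq0$, so we may take $D_m=t+2^{k+w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Suppose that (b) fails, so that $\alpha\leq m$ on $S+c$ for some $m\geq1$ and $c\geq0$. If $H^*X$ is not locally finite, Proposition \ref{near} shows that it is nonzero somewhere in $[n,n+c+D_m]$ for every $n\in S$. So (a) fails.

Suppose that (b) holds. For each $i\geq1$ choose $s_i\in S$ with $\alpha(s_i+i)\geq i^2$. Put $b_i=s_i+i$ and $\ell_i=2i+1$, so that $\alpha(b_i)/\ell_i\to\infty$. Apply Theorem \ref{main} with $Z=\mathbb RP^\infty$ and $d=4$. It gives a simply connected complex of finite type whose cohomology is not locally finite and vanishes on $[s_i-i,s_i+i]$ for infinitely many $i$.
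\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
Fix $m\geq1$. For large $j$ we have $2^e\leq n_j+1<2^{e+1}$ with $e\geq m$. Round $n_j+1$ up to a multiple $n$ of $2^{e+1-m}$. Then $\alpha(n)\leq m$ and $n\leq(1+2^{1-m})(n_j+1)$. By Proposition \ref{near}, $n_{j+1}\leq n+D_m$. Hence $\limsup n_{j+1}/n_j\leq1+2^{1-m}$ for every $m$.
\end{proof}

\section{The case of an odd prime}\label{s6}

Let $p$ be odd. In this section cohomology has coefficients in $\F_p$, and $p$-finite complexes are defined like $2$-finite ones.

\begin{Def}
Let $\alpha_p(n)$ be the least number of terms needed to write $n$ as a sum of numbers taken from $1,2,2p,2p^2,\dots$. For $\varepsilon\in\{0,1\}$, the value $\alpha_p(2n+\varepsilon)$ is $\varepsilon$ plus the sum of the digits of $n$ in base $p$.
\end{Def}

\begin{Thm}\label{odd}
Theorems \ref{main} and \ref{comp} hold at the prime $p$, with $\alpha_p$ in place of $\alpha$, $p$-groups in place of $2$-groups, and $B\Z/p$ in place of $\mathbb RP^\infty$. In particular, if $\ell_k=o(k)$, there is a simply connected complex of finite type whose mod $p$ cohomology is not locally finite and vanishes in the degrees $2p^k-\ell_k\leq n<2p^k$ for infinitely many $k$.
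\end{Thm}

\begin{proof}
The function $\alpha_p$ satisfies \eqref{alpha}, and $\alpha_p(pn)=\alpha_p(n)$ for even $n$. We check the two lemmas of Section \ref{s2}.

For Lemma \ref{free}, let $\theta=\beta^{\varepsilon_0}P^{s_1}\beta^{\varepsilon_1}P^{s_2}\cdots$ be admissible. Put $r_0=0$ and $r_j=s_j-ps_{j+1}-\varepsilon_j\geq0$ for $j\geq1$. The excess of $\theta$ is $e=\sum_j(\varepsilon_j+2r_j)$. If $\theta x\neq0$, then $e\leq|x|$ and
$$|\theta x|=(|x|-e)+\sum_{j\geq0}(\varepsilon_j+r_j)\,2p^j.$$
Hence $\alpha_p(|\theta x|)\leq|x|$.

For Lemma \ref{hopf}, Borel's theorem gives exterior generators $x_\lambda$ of odd degree, and generators $y_\mu$ of even degree whose height is infinite or a power of $p$. All are primitive in $\gr H$. The dual of $\gr H$ is then a tensor product of exterior algebras on classes of degrees $|x_\lambda|$, and of truncated polynomial algebras of height $p$ on classes of degrees $p^e|y_\mu|$. Its cohomology is generated by classes of bidegrees
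$$(1,|x_\lambda|),\qquad(1,p^e|y_\mu|),\qquad(2,p^{e+1}|y_\mu|).$$
Each of these internal degrees has $\alpha_p\leq w$, and the lemma follows as before.

Theorem \ref{ccs} holds at every prime, so we obtain Proposition \ref{tor}. The arguments of Sections \ref{s3} and \ref{s4} now apply with $p^c$ in place of $2^c$. For $Z=B\Z/p$, let $x$ generate $H^1Z$ and let $f^*z=\sigma^3x$. Then
$$f^*(P^{p^{k-1}}\cdots P^1\beta z)=\pm\sigma^3(\beta x)^{p^k}\neq0,$$
so $z$ generates an infinite module. The last assertion follows from $\alpha_p(2p^k-1)=(p-1)k+1$.
\end{proof}

\begin{Rq}
We do not prove odd-primary analogues of (a)$\Rightarrow$(b) or of Corollary \ref{ratio}. Theorem \ref{strong} holds for odd $p$ by \cite{GS}. However, the argument of Lemma \ref{weight} only reaches degrees built from distinct powers of $p$.
\end{Rq}

\section*{Appendix: two lemmas on compression}

\begin{Lem}\label{uct}
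Let $u\colon Y\to Y'$ induce zero on $H_{n-1}(-;\Z)$, and let $v\colon Y'\to Y''$ induce zero on $H_n(-;\Z)$. Then $vu$ induces zero on $H^n(-;\pi)$ for every abelian group $\pi$.
\end{Lem}

\begin{proof}
By naturality of the universal coefficient sequence, the image of $v^*$ lies in the subgroup $\Ext(H_{n-1}(Y';\Z),\pi)$ of $H^n(Y';\pi)$. The map $u^*$ vanishes on this subgroup.
\end{proof}

\begin{Lem}\label{obs}
Let $n\geq3$, let $K$ be a CW complex of dimension $\leq n$, and let $Y$ be a simply connected CW complex. If $g\colon K\to Y$ induces zero on $H^n(-;\pi)$ for every abelian group $\pi$, then $g$ is homotopic to a map into $Y^{(n-1)}$.
\end{Lem}

\begin{proof}
Replace $Y^{(n-1)}\to Y$ by a fibration. Its fibre $F$ is $(n-2)$-connected. The primary obstruction to a section is a class $o\in H^n(Y;\pi_{n-1}F)$, with constant coefficients because $Y$ is simply connected. As $\dim K\leq n$, the class $g^*o$ is the only obstruction to lifting $g$, and it vanishes.
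\end{proof}

\end{document}
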